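\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\def\cR{{\cal R}}
\def\be{\begin{equation}}
\def\ee{\end{equation}}

\begin{document}

\centerline{\bf\large Non--integrable Weyl theory beyond one loop}
\centerline{\bf\large and a controlled interacting fixed point}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We add curvature--squared terms to the theory of a metric, a Weyl gauge field and a dilaton. The resulting actions are a gauge--fixed form of quadratic gravity coupled to an abelian Higgs model with imaginary charge. Their Weyl--invariant renormalization group flow therefore closes at every loop order, without truncation. We give the complete one--loop flow, and extend it to four loops in the absence of graviton exchange. With ordinary matter, a nonzero Weyl gauge coupling always leads to a one--loop Landau pole. With suitable matter of indefinite norm there is instead an interacting ultraviolet fixed point, controlled by a free small parameter and compatible with a spectrum without tachyons.
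\end{abstract}

\section{Introduction}

In Weyl's geometry \cite{weyl} the unit of length can be changed from point to point,
\be
\label{wt}
g_{\mu\nu}\to\Omega^2g_{\mu\nu}\ ,\qquad b_\mu\to b_\mu+\partial_\mu\log\Omega\ ,
\ee
and the vector $b_\mu$ compares the units at neighbouring points. The geometry is non--integrable when $F_{\mu\nu}=\partial_\mu b_\nu-\partial_\nu b_\mu$ is nonzero. Regarding $b_\mu$ as part of the gravitational connection, one may ask how its couplings run and whether they have an ultraviolet limit.

In the presence of a dilaton $\chi$, the invariance \eqref{wt} survives quantization if the renormalization scale is proportional to $\chi$ \cite{etg,percacci}. Pagani and Percacci \cite{pp} applied this idea to the non--integrable theory. They truncated the functional flow equation to four invariants, derived one--loop beta functions and found several fixed points. The subspace where $b_\mu$ is massless was invariant for one cutoff and not for another. The truncation is not closed under the flow, and no parameter suppresses the omitted terms at the fixed points. Recent work on gravity with a massive vector field uses larger truncations \cite{proca}, again without an expansion parameter.

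Universal beta functions become available when curvature--squared terms are included. The most advanced calculation is that of Buccio, Chicconi, Parente and Zanusso \cite{bcpz}, who treated at one loop the theory without an independent dilaton \cite{ghilencea}. They found that the Weyl gauge coupling is asymptotically free and runs independently of the other couplings, while the coupling of the squared scalar curvature obstructs an ultraviolet completion. They also showed that four--derivative scalars can remove the obstruction, by producing a real fixed point for the ratios of the couplings.

Here we keep the dilaton and go beyond one loop. We obtain three results.
\begin{enumerate}
\item The action of \cite{pp}, with four curvature--squared terms added, is closed under Weyl--invariant renormalization to all orders. We give the one--loop flow of all its couplings.
\item When graviton exchange is switched off, the flow is that of scalar electrodynamics with negative squared charge, to all orders. This determines it to four loops, and shows that in this limit the massless subspace is invariant at every order.
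\item With one anticommuting scalar and two spinors of complex Weyl weight, the theory with dynamical gravity has an interacting ultraviolet fixed point that exists to all orders in a free small parameter. Ordinary matter cannot produce such a point.
\end{enumerate}
To our knowledge the last is the first interacting fixed point of Weyl--gauged gravity that is under perturbative control.

The method builds on an observation of Salvio and Strumia \cite{ss}: in Riemannian geometry an $R^2$ term can be traded for an $SO(1,1)$ doublet of scalars. For the conformal factor alone, the corresponding all--order equivalence has been studied in \cite{bt,abht}, and gauged versions are announced in \cite{bt}. We use the fact that Weyl's vector gauges such an $SO(1,1)$. The multi--loop integrals are those of \cite{ihrig}, and the mechanism behind the fixed point is that of \cite{bz}.

Section 2 introduces the action and its polynomial form, and section 3 quantizes it. Section 4 gives the beta functions and the obstruction for ordinary matter. Section 5 constructs the fixed point, and section 6 states the limits of the results. The appendices contain a proof, a check and some algebra.

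\section{The classical action}

We work in Euclidean signature, in the conventions of \cite{pp}. A field of weight $W$ is multiplied by $\Omega^W$ under \eqref{wt}. The dilaton has weight $-1$, so $D_\mu\chi=(\partial_\mu+b_\mu)\chi$. It defines a second, integrable Weyl vector $s_\mu=-\partial_\mu\log\chi$. There are thus two covariant scalar curvatures,
\be
J_0=\frac{\cR^{(s)}}{6}=\frac R6+\nabla\!\cdot s-s^2\ ,\qquad
J_1=\frac{\cR^{(b)}}{6}=\frac R6+\nabla\!\cdot b-b^2\ .
\ee
The Lagrangian of \cite{pp} is
\be
\frac{g_1}{2}(D\chi)^2+g_2\chi^4+\frac{g_3}{4}F^2-g_4\chi^2\cR^{(b)}\ .
\ee
We write $\simeq$ for equality up to a total derivative. Using $(D\chi)^2\simeq\chi^2(J_0-J_1)$, and adding the square of the Weyl tensor and a general quadratic form in $J=(J_0,J_1)$, we obtain
\be
\label{action}
S=\int d^4x\sqrt g\left[\frac{C^2}{2f}+\frac{F^2}{4\alpha}-\frac12J^T\Lambda^{-1}J+\chi^2v^TJ+g_2\chi^4\right],
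\ee
where $\alpha=1/g_3>0$ and
\be
\Lambda=\begin{pmatrix}2\lambda_0&p\\p&2\lambda_1\end{pmatrix},\qquad
v=\frac12\begin{pmatrix}g_1\\-(g_1+12g_4)\end{pmatrix}.
\ee
We assume $\lambda_0\neq0$ and $\det\Lambda\neq0$. The massless subspace is $g_1+12g_4=0$.\footnote{We do not display the Euler term. It is needed as a counterterm, but does not contribute to four--dimensional amplitudes and can be kept out of the flow of the other couplings \cite{ej}.}

Symmetry alone does not single out this family. The metric $\bar g=\chi^2g$ and the vector $B=b-s$ are Weyl--invariant, so any covariant action for them is allowed. Such an action has nine couplings of dimension four, including those of $B^4$ and $R_{\mu\nu}B^\mu B^\nu$, and in general these are generated by renormalization \cite{piva}. The action \eqref{action} has only five.

To see why it is nevertheless closed, we introduce three scalars $\pi,\phi_+,\phi_-$ of weight $-1$ and a Weyl--invariant vector $A_\mu$, and set
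\be
b_\mu=A_\mu-\partial_\mu\log\phi_+\ ,\qquad \Phi_0=\chi\pi\ ,\qquad\Phi_1=\phi_+\phi_-\ .
\ee
Then $(\partial-A)\phi_+=-b\,\phi_+$ and $(\partial+A)\phi_-=\phi_+^{-1}(\partial+b)\Phi_1$. In any dimension it follows that
\be
\label{identity}
(\partial-A)\phi_+\cdot(\partial+A)\phi_-+\frac R6\Phi_1\simeq\Phi_1J_1\ ,\qquad
\partial\chi\cdot\partial\pi+\frac R6\Phi_0\simeq\Phi_0J_0\ .
\ee
Now consider
\begin{align}
\label{linear}
S'&=\int d^4x\sqrt g\Big[\frac{C^2}{2f}+\frac{F^2}{4\alpha}+\partial\chi\cdot\partial\pi+(\partial-A)\phi_+\cdot(\partial+A)\phi_-\nonumber\\
&\hspace{3cm}+\frac R6(\Phi_0+\Phi_1)+V\Big]\ ,\\
\label{potential}
V&=\lambda_0\Phi_0^2+p\,\Phi_0\Phi_1+\lambda_1\Phi_1^2+\chi^2(\rho_0\Phi_0+\rho_1\Phi_1)+\kappa\chi^4\ .
\end{align}
By \eqref{identity}, $\Phi_0$ and $\Phi_1$ are auxiliary fields. Eliminating them produces the term $-\frac12(J+\rho\chi^2)^T\Lambda^{-1}(J+\rho\chi^2)$. Hence $S'$ reduces to $S$ when
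\be
\label{dictionary}
\rho=-\Lambda v\ ,\qquad \kappa=g_2+\tfrac12v^T\Lambda v\ .
\ee

The action $S'$ is invariant under Weyl transformations that leave $A_\mu$ alone, and separately under
\be
\label{abelian}
A_\mu\to A_\mu+\partial_\mu\omega\ ,\qquad\phi_\pm\to e^{\pm\omega}\phi_\pm\ .
\ee
In \cite{pp} two independent invariances of this kind exist only in the massless subspace. With the help of $\phi_+$ they hold in the whole theory space.

\section{Quantization}

\subsection{The regularization}

We express all fields in Weyl--invariant form by multiplying them by powers of $\chi$. Formally this amounts to setting $\chi=1$ and $g=\bar g$. Eliminating $\pi$ from \eqref{linear} leaves
\begin{align}
\label{higgs}
S'=\int d^4x\sqrt{\bar g}\Big[&\frac{C^2}{2f}-\frac{(R/6+p\,\Phi_1+\rho_0)^2}{4\lambda_0}+\kappa+\frac{F^2}{4\alpha}\nonumber\\
&+(\partial-A)\phi_+\cdot(\partial+A)\phi_-+\Big(\frac R6+\rho_1\Big)\Phi_1+\lambda_1\Phi_1^2\Big]\ .
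\end{align}
We continue this expression to $d$ dimensions and use minimal subtraction. Distances measured with $\bar g$ are dimensionless, so the subtraction scale is a pure number $u$. In terms of $g$ the scale is $u\chi$, as in \cite{pp}. Weyl invariance is manifest at every order.

Writing $A=ie_H{\cal A}$ and renaming $\phi_+,\phi_-$ as $\phi,\phi^*$ turns \eqref{higgs} into quadratic gravity coupled to the abelian Higgs model, with squared charge
\be
e_H^2=-\alpha\ .
\ee
The two theories have the same Feynman rules. The counterterms are polynomials in $e_H^2$ at each order, so its sign plays no role in their calculation.

Two known results now apply. By the power counting of quadratic gravity \cite{stelle}, the divergences are local and have dimension at most four. By \cite{barvinsky}, they are gauge--invariant up to field redefinitions and BRST--exact terms. That theorem requires an invariant regularization and an irreducible gauge algebra that closes off shell, with field--independent structure functions and generators at most linear in the fields. Diffeomorphisms and \eqref{abelian} satisfy these conditions.

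Apart from total derivatives, the parity--even invariants of dimension at most four are $C^2$, $F^2$, the kinetic term of $\phi_\pm$, and
$$
R^2\ ,\qquad R\Phi_1\ ,\qquad\Phi_1^2\ ,\qquad R\ ,\qquad\Phi_1\ ,\qquad 1\ .
$$
The last six coefficients are parametrized in \eqref{higgs} by $\lambda_0,p,\lambda_1,\rho_0,\rho_1,\kappa$. Thus \eqref{higgs} is renormalizable.

\subsection{The gauge fixing}

We may fix \eqref{abelian} by the condition $\phi_+=1$. Diffeomorphisms preserve this condition, so the ghost operator is block triangular. Its abelian block contains no derivatives, and has unit determinant in dimensional regularization.

In this gauge $A=B$, and $\phi_-$ appears without derivatives and at most quadratically. Its integral is again trivial, and returns \eqref{action} in the variables $\bar g,B$. These steps hold in $d$ dimensions and for arbitrary bare couplings.

The perturbative expansion of \eqref{action} is therefore the expansion of \eqref{higgs} in one particular gauge. The bare Slavnov--Taylor identities hold in dimensional regularization \cite{bm}, so gauge--invariant quantities are the same as in a Lorenz gauge. They are made finite by the same bare couplings. We conclude that {\it the family \eqref{action} is closed under renormalization to all orders, and its beta functions are those of \eqref{higgs}}, with the identifications \eqref{dictionary}.

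Matter is included in the same way. Let $\psi$ have weight $W_0+\nu$, where $W_0$ is the canonical weight ($-1$ for scalars, $-3/2$ for spinors) and $\nu$ is any complex number. The field $\phi_+^\nu\psi$ has canonical weight, and couples to $A$ through $\partial-\nu A$. In the Feynman rules its squared charge is $-\alpha\nu^2$. An imaginary $\nu$ is thus an ordinary electric charge, as in London's reinterpretation of Weyl's theory \cite{london}. The Ward identity of \eqref{abelian} ensures that $\nu$ is not renormalized.

\section{The RG flow}

From now on a dot denotes $d/dt$, with $t=\log u$. We absorb a factor $1/16\pi^2$ into $f$, $\alpha$ and each coupling of $V$.

\subsection{Derivation of the beta functions}

We use the following results of \cite{ss}, sections 2 and 3. At one loop, quadratic gravity has the same flow as conformal gravity with one extra doublet, which here is $(\chi,\pi)$. Gravity does not affect the gauge couplings at this order. For $N_s$ real scalars, $N_f$ two--component spinors and $N_V$ vectors,
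\be
\label{fdot}
\dot f=-\left(\frac{199}{15}+\frac{N_V}{5}+\frac{N_f}{20}+\frac{N_s}{60}\right)f^2\ .
\ee
For doublets $\phi_{i\pm}$ with charges $\pm\nu_i$ and no Yukawa couplings, their equation for the quartic potential reads
\begin{align}
\label{vdot}
\dot V={}&\sum_{ij}\big(V_{i+,j-}V_{j+,i-}+V_{i+,j+}V_{i-,j-}\big)+6\alpha\sum_i\nu_i^2\Phi_i\frac{\partial V}{\partial\Phi_i}\nonumber\\
&+6\alpha^2\Big(\sum_i\nu_i^2\Phi_i\Big)^2+5fV+\frac5{72}f^2\Big(\sum_i\Phi_i\Big)^2\ ,
\end{align}
where $\Phi_i=\phi_{i+}\phi_{i-}$ and the subscripts on $V$ denote derivatives.

In our case $\nu_0=0$, $\nu_1=1$, $N_s=4$ and $N_V=1$. The first sum is evaluated in appendix C. We find
\begin{align}
\dot f&=-\tfrac{203}{15}f^2\ ,\qquad\qquad\dot\alpha=-\tfrac23\alpha^2\ ,\label{first}\\
\dot\lambda_0&=20\lambda_0^2+p^2+5f\lambda_0+\tfrac5{72}f^2\ ,\\
\dot\lambda_1&=20\lambda_1^2+p^2+(12\alpha+5f)\lambda_1+6\alpha^2+\tfrac5{72}f^2\ ,\label{lambda1}\\
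\dot p&=p\,(8\lambda_0+8\lambda_1+4p+6\alpha+5f)+\tfrac5{36}f^2\ ,\\
\dot\rho_0&=(36\lambda_0+5f)\rho_0+2p\rho_1\ ,\\
\dot\rho_1&=(4\lambda_0+8\lambda_1+8p+6\alpha+5f)\rho_1+6p\rho_0\ ,\\
\dot\kappa&=(24\lambda_0+5f)\kappa+9\rho_0^2+\rho_1^2\ .\label{last}
\end{align}
The last three equations give the flow of $g_1,g_2,g_4$ through \eqref{dictionary}. A change of gauge can add to them a rescaling of $\chi$, which drops out of $g_1/g_4$ and $g_2/g_4^2$.

Deleting the doublet $(\chi,\pi)$ gives the theory of \cite{bcpz}, with $\dot f=-\frac{27}2f^2$. The flow of $\alpha/f$ and $\lambda_1/f$ then has two real fixed points with $\alpha=0$ and $\lambda_1<0$, and a complex pair with $\alpha\neq0$. This is the pattern found there by direct calculation.

The fate of the massless subspace no longer depends on a choice of cutoff. On that subspace $\rho=-\frac12g_1(2\lambda_0,p)$, and the equations above give
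\be
\dot g_1+12\dot g_4=\frac{g_1(2\lambda_0-p)}{\det\Lambda}\left(8\lambda_0p+\frac5{36}f^2\right).
\ee
Thus graviton exchange generically gives $b_\mu$ a mass once $J_1^2$ is in the action.

\subsection{Higher loops}

Graviton exchange is switched off by sending $f,\lambda_0\to0$ at fixed $p/\lambda_0$. For flat $\bar g$, writing $\lambda=\lambda_1$, the remaining Lagrangian is, up to a constant,
\be
\label{flat}
\frac{F^2}{4\alpha}-\frac{(\partial\!\cdot\!B-B^2+m^2)^2}{4\lambda}\ ,\qquad m^2=\lambda\,(g_1+12g_4)\ .
\ee
By section 3 this is the flat--space Higgs model with potential $m^2\Phi_1+\lambda\Phi_1^2$. In appendix A we prove the stronger statement that the bare couplings of that model make {\it all} correlation functions of $B_\mu$ finite, with no field renormalization. Its beta functions are therefore exactly those that one would compute in Weyl's variables.

The Higgs model with $n$ complex scalars has been renormalized to four loops in \cite{ihrig}, equations (6)--(11) and appendix B. The flow there runs towards the infrared. We reverse its direction, set $n=1$, and replace their $\alpha$ and $\lambda$ by $-2\alpha$ and $4\lambda$. This gives
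\begin{align}
\label{fourloop}
\dot\alpha={}&-\tfrac23\alpha^2+8\alpha^3+\alpha^2\left(8\lambda^2+16\alpha\lambda-\tfrac{212}9\alpha^2\right)\nonumber\\
&-\alpha^2\left[112\lambda^3+\tfrac{1112}3\alpha\lambda^2+\tfrac{2624}9\alpha^2\lambda+\left(\tfrac{32878}{243}-\tfrac{608}9\zeta_3\right)\alpha^3\right]+\ldots\\
\dot\lambda={}&20\lambda^2+12\alpha\lambda+6\alpha^2-240\lambda^3-112\alpha\lambda^2+\tfrac{316}3\alpha^2\lambda+\tfrac{208}3\alpha^3\nonumber\\
&+(4936+3072\zeta_3)\lambda^4+864\alpha\lambda^3-(3978+2304\zeta_3)\alpha^2\lambda^2\nonumber\\
&-\left(\tfrac{74714}{27}+288\zeta_3\right)\alpha^3\lambda-\left(\tfrac{2551}9-288\zeta_3\right)\alpha^4+\ldots
\end{align}
The long four--loop term of $\dot\lambda$ follows from \cite{ihrig} by the same substitution. The one--loop term is rederived directly from \eqref{flat} in appendix B.

There are two consequences. First, the independence of $\dot\alpha$ from the curvature coupling, found at one loop in \cite{bcpz}, fails at three loops even without gravitons. Second, $m^2$ is renormalized multiplicatively, so in this limit the massless subspace is invariant to all orders.

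\subsection{Fixed points}

We call matter ordinary if it has the usual statistics and positive kinetic terms, with weights $W_0+\nu$ and $\nu$ imaginary or zero. We allow all renormalizable interactions, including couplings to $J_0$ and $J_1$. We also allow kinetic mixing of $b_\mu$ with other abelian fields, in which case $\alpha$ denotes the $bb$ entry of the inverse kinetic matrix.

The real parts of the charges in an invariant monomial add up to zero. Hence $\phi_\pm$ appear in interactions only through $\Phi_1$, and have no Yukawa couplings. Ordinary scalars add a sum of squares to \eqref{lambda1}, and ordinary charges screen. For $f\geq0$ we therefore have, at one loop,
\be
\label{ineq}
\dot f\leq-\tfrac{203}{15}f^2\ ,\quad\ \dot\alpha\geq-\tfrac23\alpha^2\ ,\quad\ \dot\lambda_1\geq20\lambda_1^2+(12\alpha+5f)\lambda_1+6\alpha^2\ .
\ee
A weakly coupled fixed point must have $f=0$, and then $\dot\lambda_1\geq\frac{21}5\alpha^2$. Higher loops cannot cancel this term if $\alpha$ is of the same order as the other couplings.

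Asymptotic freedom is also excluded. Let $a=t\alpha$ and $y=t\lambda_1$. For $t\geq3/\alpha(0)$ the first two inequalities give $a\geq1$ and $tf\leq15/203$, so $1+12a+5tf\leq14a$. The third then gives
\be
t\dot y\geq20y^2-14a|y|+6a^2\geq10y^2+a^2\geq10y^2+1\ .
\ee
No solution of this inequality survives an interval $\pi/\sqrt{10}$ in $\log t$. Every one--loop trajectory with $\alpha(0)>0$ thus becomes singular before $t=9/\alpha(0)$. This extends the obstruction of \cite{bcpz} to theories with a dilaton, complex weights and kinetic mixing.

\section{An alternative matter sector}

\subsection{The modified beta functions}

To evade \eqref{ineq} we must admit matter of indefinite norm. We take an anticommuting complex scalar $c$ and two Dirac spinors $\psi_\pm$, with
\be
\nu_c=iq\ ,\qquad\nu_\pm=\pm w+ie\ ,
\ee
where $q,w,e$ are real. Their Lagrangian is
\be
D\bar c\cdot Dc+(J_1+\rho_c\chi^2)\,\bar cc+\bar\psi_-\gamma^\mu D_\mu\psi_++\bar\psi_+\gamma^\mu D_\mu\psi_-\ .
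\ee
It is Weyl--invariant because $\nu_-^*=-\nu_+$. The general nonminimal coupling of $c$ is obtained by replacing $J_i$ with $J_i+r_i\bar cc$ in the quadratic form of \eqref{action}. In the polynomial variables this adds $\bar cc\,(r_0\Phi_0+r_1\Phi_1)$ to $V$.

No other marginal coupling is possible. The monomial $(\bar cc)^2$ vanishes, and for $w>1/2$ there is no invariant Yukawa term. Spinor masses are forbidden by chiral symmetry. The spinors are vector--like, so there is no gauge anomaly and section 3 applies.

Equation \eqref{fdot} becomes $\dot f=-\frac{137}{10}f^2$. At $f=0$, equation \eqref{vdot} and appendix C give
\be
\label{quartics}
\begin{aligned}
\dot\lambda_0&=20\lambda_0^2+p^2-r_0^2\ ,\\
\dot\lambda_1&=20\lambda_1^2+p^2-r_1^2+12\alpha\lambda_1+6\alpha^2\ ,\\
\dot p&=p\,(8\lambda_0+8\lambda_1+4p+6\alpha)-2r_0r_1\ ,\\
\dot r_0&=r_0\,(8\lambda_0+4r_0-6q^2\alpha)+2pr_1\ ,\\
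\dot r_1&=r_1\,(8\lambda_1+4r_1+6\alpha-6q^2\alpha)+2pr_0-12q^2\alpha^2\ .
\end{aligned}
\ee

In flat space, a complex scalar contributes $-\frac23\nu^2\alpha^2+8\nu^4\alpha^3$ to $\dot\alpha$, and a Dirac spinor contributes $-\frac83\nu^2\alpha^2+8\nu^4\alpha^3$ \cite{mv}. The contribution of $c$ has the opposite sign. The one--loop term is therefore $\epsilon\alpha^2$, with
\be
\epsilon=\frac{16}3(e^2-w^2)-\frac23(1+q^2)\ .
\ee
Since $q,w,e$ do not run, $\epsilon$ is a free parameter that can be made as small as we like.

\subsection{Fixed points}

We first establish the form of the higher--loop terms in the presence of gravity. The couplings $f,\alpha,\lambda_i,p,r_i$ all count loops. The $L$--loop term of each of their beta functions is thus homogeneous of degree $L+1$. By \eqref{higgs}, it is a polynomial in these couplings and in $1/f$, $1/\alpha$, $1/\lambda_0$.

The limit $f\to0$ is regular. To see this, write $\bar g=e^{2\sigma}(\delta+h)$ with $h$ traceless, and impose $\partial^\mu h_{\mu\nu}=0$. The propagator of $h$ is proportional to $f$. The only vertices proportional to $1/f$ come from $C^2$, and each has at least two $h$ legs, because the Weyl tensor vanishes at $h=0$. A diagram without external $h$ legs therefore carries a nonnegative power of $f$. A diagram with two external $h$ legs, which renormalizes $1/f$, carries at worst one inverse power. Hence $\dot f=O(f)$, and $f=0$ is an invariant subspace on which the other beta functions are finite.

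On this subspace define $x=(\lambda_0,\lambda_1,p,r_0,r_1)/(q^2\alpha)$. The flow has the form
\be
\label{reduced}
\dot\alpha=\alpha^2\big[\epsilon+\alpha\,{\cal B}(x)+O(\alpha^2)\big]\ ,\qquad
\dot x=\alpha\big[q^2X(x)-\epsilon x+O(\alpha)\big]\ ,
\ee
where $X$ is the right hand side of \eqref{quartics}, evaluated on $x$ with $\alpha$ replaced by $1/q^2$. We shall find a zero of $X$ with invertible Jacobian, and then show that ${\cal B}<0$ there.

For $q\to\infty$ the equations $X=0$ are symmetric under $0\leftrightarrow1$. With $\lambda_i=\ell$ and $r_i=r$, and restoring the factor $q^2\alpha$, they become
\be
20\ell^2+p^2=r^2\ ,\qquad 8\ell p+2p^2=r^2\ ,\qquad 8\ell+4r+2p=6q^2\alpha\ .
\ee
The first two imply $(p-2\ell)(p+10\ell)=0$. We choose the solution
\be
\label{solution}
p=-10\ell\ ,\qquad r=\varrho\,\ell\ ,\qquad\varrho=2\sqrt{30}\ ,\qquad\ell=\frac{3q^2\alpha}{4\sqrt{30}-6}\ .
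\ee
The Jacobian of \eqref{quartics} splits into a block that is even under $0\leftrightarrow1$, acting on $(\delta\lambda,\delta p,\delta r)$, and an odd block acting on $(\delta\lambda,\delta r)$:
\be
\ell\begin{pmatrix}40&-20&-2\varrho\\-160&-64&-4\varrho\\8\varrho&2\varrho&4\varrho\end{pmatrix},\qquad
\ell\begin{pmatrix}40&-2\varrho\\8\varrho&40+4\varrho\end{pmatrix}.
\ee
In units of $\ell$, the characteristic polynomials are
\be
\label{charpoly}
\begin{gathered}
z^3-(4\varrho-24)z^2-96(30+\varrho)z+23040(\varrho-3)\ ,\\
(z-40-2\varrho)^2+1440\ .
\end{gathered}
\ee
Neither vanishes at $z=0$. By the implicit function theorem, $X$ has a real zero $x_*$ with invertible Jacobian for every sufficiently large $q$. We fix such a $q$.

The coefficient ${\cal B}$ includes two--loop diagrams with gravitons, which we have not computed. We need only their dependence on $e$ and $w$. A one--particle irreducible two--loop diagram for the vacuum polarization contains at most one spinor loop. By Furry's theorem this loop has zero, two or four gauge vertices. Loops with two gauge vertices are proportional to
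$$
\nu_+^2+\nu_-^2=2(w^2-e^2)\ ,
$$
which at $\epsilon=0$ depends only on $q$. A loop with four gauge vertices leaves no room for a graviton, and gives the flat--space term
$$
8(\nu_+^4+\nu_-^4)=16(e^2-w^2)^2-64e^2w^2\ .
$$
Since $x_*$ also depends only on $q$, at $\epsilon=0$ we have
\be
{\cal B}(x_*)=-64e^2w^2+{\cal C}(q)\ ,\qquad w^2=e^2-\frac{1+q^2}8\ ,
\ee
where ${\cal C}$ is finite and independent of $e$. We fix $e$ so large that ${\cal B}(x_*)<0$, and vary $\epsilon$ through $w$.

The two brackets in \eqref{reduced} vanish at $\epsilon=\alpha=0$, $x=x_*$. Their Jacobian with respect to $(\alpha,x)$ is block triangular there, with invertible diagonal blocks ${\cal B}(x_*)$ and $q^2X'(x_*)$. They therefore have a unique common zero given by power series in $\epsilon$, with
\be
\alpha_*=\frac{\epsilon}{|{\cal B}(x_*)|}+O(\epsilon^2)\ .
\ee
{\it For small $\epsilon>0$ this is a real fixed point with $\alpha_*>0$, and it exists at every loop order.} Each further loop changes the couplings by a relative amount that is of higher order in $\epsilon$.

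To leading order in $\epsilon$, $1/e^2$ and $1/q^2$, the fixed point is
\begin{center}
\begin{tabular}{|c|c|c|c|c|}
\hline
$f_*$&$\alpha_*$&$\lambda_{0*}=\lambda_{1*}=\ell$&$p_*$&$r_{0*}=r_{1*}$\\ \hline
$0$&$\epsilon/(64e^4)$&$0.1886\,q^2\alpha_*$&$-1.886\,q^2\alpha_*$&$2.066\,q^2\alpha_*$\\ \hline
\end{tabular}
\end{center}
The scalar curvature terms in \eqref{action} then read $(J_0^2+10J_0J_1+J_1^2)/(96\ell)$, so the fixed point interacts in the gravitational sector itself. The eigenvalues of the linearized flow follow from \eqref{reduced} and \eqref{charpoly}. Negative values are relevant.
\begin{center}
\begin{tabular}{|c|c|c|c|}
\hline
gauge&even&even&odd\\ \hline
$-\epsilon\alpha_*$&$-71.3\,\ell$&$(45.6\pm22.2i)\,\ell$&$(61.9\pm37.9i)\,\ell$\\ \hline
\end{tabular}
\end{center}
The Weyl gauge coupling is attracted to $\alpha_*$ in the ultraviolet. Four of the five curvature couplings $\lambda_i,p,r_i$ are irrelevant, and hence predicted. At one loop $f>0$ is marginally relevant. The Wilsonian couplings $g_1/u^2$, $g_4/u^2$, $\rho_c/u^2$ and $g_2/u^4$ vanish at the fixed point, with eigenvalues $-2,-2,-2,-4$ up to $O(\epsilon)$.

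\subsection{Near the massless subspace}

The relevant couplings can be chosen freely at a given scale. We set $g_2=0$, so that flat space is a solution, and take $f>0$ small. We also take $g_4>0$, $\rho_c>0$ and $\delta\equiv g_1+12g_4>0$. Up to a common positive factor, the tree--level squared masses of the spin--two ghost and of the transverse vector are $fg_4$ and $\alpha\delta$. The squared mass of $c$ is also positive.

For the remaining scalars, put $\bar g_{\mu\nu}=e^{2\sigma}\delta_{\mu\nu}$ and $B_\mu=\partial_\mu\vartheta$. To linear order $J=-\Box(\sigma,\sigma-\vartheta)$, and the quadratic Lagrangian is
\be
-\tfrac12J^T\Lambda^{-1}J-6g_4(\partial\sigma)^2+\tfrac12\delta\,(\partial\vartheta)^2\ .
\ee
The two squared masses $M^2$ solve
\be
M^4-\big[24\lambda_0g_4-2(\lambda_0+\lambda_1-p)\delta\big]M^2-12g_4\,\delta\det\Lambda=0\ .
\ee
At the fixed point $\lambda_0>0$ and $\det\Lambda<0$, so both roots are real and positive for small $\delta/g_4$. For the values \eqref{solution} the equation becomes
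$$
M^4-24\ell(g_4-\delta)M^2+1152\,\ell^2g_4\delta=0\ ,
$$
and the condition is
\be
0<g_1+12g_4<(5-2\sqrt6)\,g_4\ .
\ee
Trajectories that leave the fixed point can thus have no tachyons. In ordinary quadratic gravity, by contrast, asymptotic freedom requires a tachyonic scalar \cite{ss}.

\section{Concluding remarks}

The Weyl--invariant flow of \cite{pp} extends to a theory space that needs no truncation. The reason is that the gauge invariance of the massless subspace can be realized linearly in the whole of that space. This gives the complete one--loop flow, the four--loop flow without gravitons, and an interacting fixed point whose existence is guaranteed by a small parameter.

The results are perturbative. In particular the fixed point is a formal power series in $\epsilon$, and we have not addressed its convergence. The graviton contributions to the beta functions are given explicitly only at one loop; the construction in section 5 was arranged so that their higher--loop values are not needed. We have not determined whether the strongly coupled fixed points of \cite{pp} survive in larger truncations.

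The theory contains the ghosts of four--derivative gravity, and the fixed point requires further fields of indefinite norm. Section 4.3 shows that ordinary matter cannot replace them. We make no claim about unitarity.

\appendix

\section{Counterterms in Weyl's variables}

In the flat Higgs model, let $m^2(x)$ be a source for $\Phi_1$, equal to a nonzero constant plus a perturbation. Let $j^\mu$ be a conserved source for $A_\mu$. The connected functional $W[j,m^2]$ is gauge--independent. It is made finite by the bare couplings $\alpha_B,\lambda_B$, a multiplicative renormalization of $m^2$ and a counterterm $\int m^4$. In the gauge $\phi_+=1$ it is the functional of \eqref{flat}, with these bare parameters. That theory is renormalizable by power counting, with $B_\mu$ of dimension one.

Suppose that its effective action $\Gamma[B,m^2]$ is finite through $L-1$ loops. The pole part $\Delta$ at $L$ loops is then local and of dimension four. Using $\Phi=-(\partial\!\cdot\!B-B^2+m^2)/2\lambda$ as a variable in place of $m^2$, we can write
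\begin{align}
\Delta=\int d^4x\Big[&z_1F^2+z_2(\partial\!\cdot\!B)^2+z_3B^2\,\partial\!\cdot\!B+z_4B^4\nonumber\\
&+\Phi\,(z_5\,\partial\!\cdot\!B+z_6B^2)+z_7\Phi^2\Big]\ .
\end{align}
The $L$--loop pole of $W$ is $\Delta$ evaluated on the classical solution with sources. Hence $\Delta$ vanishes on all such solutions.

Since $j$ is an arbitrary conserved current and $m^2(x)$ is arbitrary, the only restriction on $(B,\Phi)$ is the divergence of the field equation,
\be
\partial^\mu(\partial_\mu+2B_\mu)\Phi=0\ .
\ee
For any $B$ and any constant $\bar\Phi$, this has the perturbative solution
$$
\Phi=\bar\Phi\,(1-2\,\Box^{-1}\partial\!\cdot\!B+\ldots)\ ,
$$
which is linear in $\bar\Phi$. The terms of $\Delta$ of order zero, one and two in $\Phi$ must therefore vanish separately.

The first group gives $z_1=z_2=z_3=z_4=0$, and the last gives $z_7=0$. At second order in $B$ the middle group equals $\bar\Phi\int(2z_5B_L^2+z_6B^2)$, where $B_L$ is the longitudinal part. Taking $B$ transverse and then longitudinal gives $z_6=z_5=0$. Thus $\Delta=0$, and by induction $\Gamma$ is finite to all orders.

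\section{A direct check at one loop}

Take $m=0$ and a constant background $B$ in \eqref{flat}. In momentum space the Hessian is
\be
H=\frac1\alpha\,(k^2P_T+\mu^2)-\frac{nn^\dagger}{2\lambda}\ ,\qquad n=ik-2B\ ,\qquad\mu^2=-\frac{\alpha B^2}{\lambda}\ ,
\ee
where $P_T$ is the transverse projector. Decomposing $B$ with respect to $k$,
\be
\det H\propto(k^2+\mu^2)^3\left[k^2+2B^2+4B_\parallel^2+\frac{4\mu^2B_\perp^2}{k^2+\mu^2}\right].
\ee
The flow of the potential is the angular average of the coefficient of $k^{-4}$ in $-\log\det H$. With $\langle B_\parallel^2\rangle=B^2/4$ and $\langle B_\parallel^4\rangle=B^4/8$, this is
$$
5B^4-3\mu^2B^2+\tfrac32\mu^4\ .
$$
Equating it to $\dot\lambda B^4/4\lambda^2$ gives $\dot\lambda=20\lambda^2+12\alpha\lambda+6\alpha^2$, in agreement with section 4.2.

\section{The scalar loops}

For the potential \eqref{potential}, the first sum in \eqref{vdot} is
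$$
V_{\chi\pi}^2+V_{\chi\chi}V_{\pi\pi}+V_{+-}^2+V_{++}V_{--}+4V_{\chi+}V_{\pi-}\ ,
$$
where
\begin{align*}
V_{\chi\pi}&=4\lambda_0\Phi_0+p\,\Phi_1+3\rho_0\chi^2\ ,\\
V_{+-}&=4\lambda_1\Phi_1+p\,\Phi_0+\rho_1\chi^2\ ,\\
V_{\chi\chi}V_{\pi\pi}&=4\lambda_0^2\Phi_0^2+4\lambda_0\chi^2\,(3\rho_0\Phi_0+\rho_1\Phi_1+6\kappa\chi^2)\ ,\\
V_{++}V_{--}&=4\lambda_1^2\Phi_1^2\ ,\\
V_{\chi+}V_{\pi-}&=p\,\Phi_1\,(p\,\Phi_0+2\rho_1\chi^2)\ .
\end{align*}
Collecting monomials gives the scalar terms in \eqref{first}--\eqref{last}.

Now add $n$ commuting complex scalars, with $\Phi_c=\sum_a\bar c_ac_a$ and potential $\Phi_c(r_0\Phi_0+r_1\Phi_1)+\lambda_c\Phi_c^2$. The same sum adds $nr_i^2$ to $\dot\lambda_i$ and $2nr_0r_1$ to $\dot p$. It also gives
\be
\dot r_0=r_0\big[8\lambda_0+4(n+1)\lambda_c+4r_0\big]+2pr_1\ ,
\ee
and likewise with $0\leftrightarrow1$. Each factor $n$ comes from a closed loop of $c$, so one anticommuting field corresponds to $n=-1$ \cite{ps}. The coupling $\lambda_c$ then drops out, as it must. The gauge terms in \eqref{quartics} follow from \eqref{vdot} with $\nu_c^2=-q^2$.

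\end{document}
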